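\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=15.5cm,top=3.5cm,bottom=3.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\Lv}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\norm}[1]{\Vert#1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
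\title[Kodaira embedding on CR manifolds without group action]{Kodaira embedding theorems and Szeg\H{o} kernel asymptotics on CR manifolds without group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an abstract compact orientable CR manifold with a positive CR line bundle $L$. We prove that if the Levi form is positive semi-definite of rank at least two at every point, then for every finite $\ell$ the $C^\ell$ CR sections of all high powers of $L$ embed $X$ into projective space. No group action, rigidity, spectral gap or local embeddability is assumed. Together with explicit counterexamples, this decides the Kodaira embedding problem in finite regularity for every constant Levi signature: the embedding theorem holds if and only if the Levi form is semi-definite and its rank is not one. We also show that Hsiao's expansion of the microlocalized spectral kernel holds with remainder $O(k^{-\infty})$, without condition $Y(q)$, up to the first Landau level.
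\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Does a compact CR manifold that carries a positive CR line bundle embed into projective space? The answer is yes at the two ends of pseudoconvexity. Boutet de Monvel~\cite{BdM} embedded strongly pseudoconvex manifolds of dimension at least five, and Ohsawa and Sibony~\cite{OS} (see also~\cite{HM17}) embedded Levi-flat manifolds with a positive line bundle by maps of any finite regularity.

For other Levi forms, the embedding theorems that we know of require symmetry. Hsiao~\cite{H} obtained asymptotic expansions for the low energy spectral kernels of the Kohn Laplacian on $L^k$. Under condition $Y(0)$ he deduced that a positive bundle gives almost CR embeddings, and true CR embeddings when $X$ has a transversal CR circle action for which $L$ and its metric are rigid. Hsiao, Li and Marinescu~\cite{HLM} removed condition $Y(0)$ from the latter theorem. Herrmann, Hsiao and Li~\cite{HHL} allowed $\R$-actions, and Hsiao and Yang~\cite{HY} allowed $\R^m$-actions in CR codimension $m$. In all these works the action commutes with $\db_b$. It therefore separates the frequencies at which the total curvature is positive from those at which it has one negative eigenvalue, where $\db_b$ cannot be solved with uniform estimates.

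In this work we dispense with the action and with rigidity for all constant Levi signatures for which this is possible.

We now state the results; the terminology is recalled in Section~\ref{s:prelim}. Throughout, $X$ is a smooth orientable CR manifold of dimension $2n-1$, $n\geq2$, with Levi form $\Lv$, and $L$ is a Hermitian CR line bundle with local weights $\phi$ and curvature forms $M^\phi$. As in~\cite[Definition 1.2]{H}, $L$ is \emph{positive} if for every $x\in X$ the form $M^\phi_x-2\eta\Lv_x$ is positive definite for some $\eta\in\R$.

\subsection{Main results: Kodaira embedding theorems on pseudoconvex CR manifolds}

\begin{thm}\label{t:main}
Let $X$ be compact and let $L$ be positive. Suppose that $\Lv$ is positive semi-definite of rank at least two at every point. Then for every $\ell\in\mathbb N$ there is a $k_0$ such that, for each $k\geq k_0$, finitely many CR sections of $L^k$ of class $C^\ell$ define a CR embedding $X\to\CP^N$.
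\end{thm}

The rank may vary from point to point, and there is no finite type assumption. The proof also covers the Levi-flat case of~\cite{OS}. The value $\ell=\infty$ cannot be allowed (Remark~\ref{r:smooth}), except in special situations such as the following one.

\begin{cor}\label{c:affine}
Let $X$ be compact, with $\Lv$ positive semi-definite of rank at least two at every point. Then $X$ has a $C^\infty$ CR embedding into some $\C^N$ if and only if the trivial line bundle has a positive metric.
\end{cor}

If $X$ is strongly pseudoconvex, every metric is positive and we recover the theorem of~\cite{BdM}.

The proof keeps $k$ fixed and lets a second parameter, the frequency in the characteristic direction, tend to infinity. For fixed $k$ the bad frequencies form a bounded set, and we show that they hardly interact with sections of very high frequency. We use Kohn's weighted Sobolev estimates~\cite{K73}, his microlocalization~\cite{K86}, and logarithmic weights as in~\cite[Section 4.4]{Ho}. Nicoara~\cite{N} used the first two tools to prove closed range on pseudoconvex manifolds that are already embedded, and the use of high frequencies goes back to~\cite{BdM}. The new step is the construction of sections with prescribed jets at weakly pseudoconvex points of an abstract manifold, where peak functions are not available.

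\subsection{Main results: the admissible Levi signatures}

We say that $X$ has signature $(n_+,n_-,n_0)$ if $\Lv$ has $n_+$ positive, $n_-$ negative and $n_0$ zero eigenvalues at every point.

\begin{thm}\label{t:class}
Fix $(n_+,n_-,n_0)$ with $n_++n_-+n_0\geq1$. The following are equivalent.
\begin{enumerate}
\item Every compact $X$ of this signature with a positive CR line bundle has a $C^\ell$ CR embedding into projective space for every finite $\ell$.
\item Every such $X$ has a $C^1$ CR embedding into projective space.
\item $n_+n_-=0$ and $n_++n_-\neq1$.
\end{enumerate}
\end{thm}

The case of rank one rests on Rossi's example~\cite{R}, which Sarkis~\cite{Sa} showed is not projective. In the indefinite case we prove more.

\begin{thm}\label{t:counter}
For all $n_+,n_-\geq1$ there is a compact, simply connected, real analytic $X$ of signature $(n_+,n_-,0)$ with a positive CR line bundle $L$ such that $L^k$ has no non-zero continuous CR section for any $k\geq1$. One can arrange either that no continuous CR map $X\to\CP^N$ is injective, or that $X$ is projective.
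\end{thm}

This disproves~\cite[Conjecture 1.1]{H12}, which predicts that a positive $L$ has about $k^n$ independent CR sections in its $k$-th power when $n_+,n_-\geq2$. Our examples are boundaries of tubes around submanifolds with positive normal bundle. It is known that neighbourhoods of such submanifolds need not be algebraic: Falla Luza, Loray and Pereira~\cite{FLP} even construct some without non-constant meromorphic functions. So the mechanism of non-embeddability is not new. We give explicit examples in which the Levi form and the curvature can be read off, and which include projective $X$.

Two questions remain open. We do not treat semi-definite Levi forms that vanish at some points and have rank at least two at the others. Nor do we decide whether, in Theorem~\ref{t:main}, some other line bundle always gives a $C^\infty$ embedding.

\subsection{Main results: Szeg\H{o} kernel asymptotics for lower energy forms}

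Here $X$ need not be compact and $\Lv$ is arbitrary. Let $\Pi^{(q)}_{k,\leq\lambda}$ be the spectral projection on $[0,\lambda]$ of the Gaffney extension $\Box^{(q)}_{b,k}$ of the Kohn Laplacian on $L^k$-valued $(0,q)$ forms. Fix a CR frame $s$ of $L$ on a small coordinate patch $D\Subset X$, with $|s|^2=e^{-2\phi}$, and identify $u$ with $ue^{k\phi}s^k$. Put
\[\Sigma=\{(x,\tau\omega_0(x)-2\Im\db_b\phi(x));\ x\in D,\ \tau\in\R\}.\]
Let $V\Subset T^*D$ be an open set meeting $\Sigma$. Assume that on $\ol V\cap\Sigma$ the form $M^\phi_x-2\tau\Lv_x$ is non-degenerate with $\nu$ negative eigenvalues, and let $\mu>0$ be the least modulus of its eigenvalues there. Let $I_k$ be a classical semi-classical pseudodifferential operator of order $0$ on $(0,q)$ forms, with symbol and kernel supported in fixed compact subsets of $V$ and $D\times D$ respectively.

\begin{thm}\label{t:asym}
Let $N_0\geq1$ and $0<c<\mu$. Uniformly for $k^{-N_0}\leq\lambda\leq ck$,
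\[(I_k\Pi^{(q)}_{k,\leq\lambda}I_k^*)(x,y)\equiv\int e^{ik\varphi(x,y,\tau)}g(x,y,\tau,k)\,d\tau\mod O(k^{-\infty})\]
with all derivatives. The phase $\varphi$ and the classical amplitude $g$ of order $n$ are those of~\cite[Theorem 1.1]{H}, and $g=0$ if $q\neq\nu$.
\end{thm}

In~\cite[Theorem 1.1]{H} one has $\lambda=k^{-N_0}$, condition $Y(q)$ is assumed, and the remainder is $O(k^{3n-N_0-2})$ with further losses for derivatives. (That theorem also treats $\Pi I_k^*$, and symbols that are not compactly supported.) Hsiao and Yang~\cite{HY} obtain the leading term for $q=0$ and certain windows $\lambda=o(k)$, in any codimension.

Theorem~\ref{t:asym} is false for $\lambda=\mu k$. Indeed, on the product of a circle and a flat elliptic curve, with $L$ of constant curvature, the next Landau level doubles the leading term. By Theorem~\ref{t:counter} it is also false for $\lambda=0$, even for positive $L$.

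Section~\ref{s:prelim} contains the local formulas. Section~\ref{s:est} proves the weighted estimates, from which Theorem~\ref{t:main} and Corollary~\ref{c:affine} are deduced in Section~\ref{s:emb}. Theorems~\ref{t:class} and~\ref{t:counter} are proved in Section~\ref{s:counter}, and Theorem~\ref{t:asym} in Section~\ref{s:asym}.

\section{Preliminaries}\label{s:prelim}

\subsection{Set up and terminology}

We use the conventions of~\cite{H}. Fix a Hermitian metric on $\C TX$ for which $T^{1,0}X\perp T^{0,1}X$ and real vectors have real products. Let $\omega_0$ be a real unit $1$-form annihilating $T^{1,0}X\oplus T^{0,1}X$, and let $T$ be the unit vector field orthogonal to this bundle with $\langle T,\omega_0\rangle=-1$. For sections $U,W$ of $T^{1,0}X$ and a real function $\phi$, put
\begin{align}
\Lv(U,\ol W)&=\tfrac1{2i}\langle[U,\ol W],\omega_0\rangle,\notag\\
M^\phi(U,\ol W)&=(U\ol W+\ol WU)\phi-\langle[U,\ol W],\db_b\phi-\partial_b\phi\rangle.\label{e:M}
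\end{align}
Thus $[U,\ol W]\equiv-2i\Lv(U,\ol W)T$ modulo $T^{1,0}X\oplus T^{0,1}X$. Replacing $\omega_0$ by $-\omega_0$ exchanges $n_+$ and $n_-$.

A CR line bundle has smooth CR transition functions. The weight of a CR frame $s$ is defined by $|s|^2=e^{-2\phi}$, and a change of frame changes $M^\phi$ by a multiple of $\Lv$. A CR embedding into a complex manifold is an embedding that maps $T^{1,0}X$ into the holomorphic tangent bundle.

\subsection{Local formulas}

Let $U_1,\ldots,U_{n-1}$ be a local orthonormal frame of $T^{1,0}X$. For a real function $\Phi$ put $Y_j=\ol U_j+\ol U_j\Phi$. The formal adjoint $Y_j^*$ is $-U_j+U_j\Phi$ plus a function independent of $\Phi$. We have
\begin{equation}\label{e:comm}
[Y_j,Y_l^*]=M^\Phi(U_l,\ol U_j)+2\Lv(U_l,\ol U_j)(-iT)+O(Y,Y^*,1),
\end{equation}
where the last term is a combination of the $Y_i$, the $Y_i^*$ and $1$, with smooth coefficients independent of $\Phi$. To see this, note that up to such a term the commutator is $[U_l,\ol U_j]+(U_l\ol U_j+\ol U_jU_l)\Phi$. Then express the $T^{1,0}X\oplus T^{0,1}X$ component of the bracket through the $Y_i$ and $Y_i^*$.

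Next let $\zeta$ be a smooth map into a complex vector space and $F$ a real function there. The chain rule in \eqref{e:M} gives, for $|U|=1$,
\begin{equation}\label{e:chain}
M^{F\circ\zeta}(U,\ol U)=2\sum F_{j\bar l}\,U\zeta_j\,\ol{U\zeta_l}-4\Im\Big(\sum F_j\,T\zeta_j\Big)\Lv(U,\ol U)+E,
\end{equation}
where $|E|\leq C|\nabla^2F||\db_b\zeta|+C|\nabla F|(|\db_b\zeta|+|\nabla\db_b\zeta|)$ and $C$ depends only on the $C^1$ norm of $\zeta$. In particular, a positive holomorphic line bundle restricts to a positive CR line bundle on any CR submanifold.

Finally, every $p\in X$ has \emph{formal CR coordinates} (see~\cite{BdM}). These are given by a smooth embedding $\zeta=(z,w)$ of a neighbourhood of $p$ into $\C^{n-1}\times\C$ such that $\zeta(p)=0$, $\db_b\zeta$ vanishes to infinite order at $p$, and
\begin{equation}\label{e:normal}
Tw(p)=1,\qquad\Im w=\Lv_p(z,\ol z)+O(|\zeta|^3).
\end{equation}
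They are obtained by solving $\db_b\zeta=0$ in formal power series, applying Borel's lemma, and putting the image hypersurface in normal form to second order.

\section{Weighted estimates at high frequency}\label{s:est}

In this section and the next, $X$ is compact, $L$ is positive, and either $\Lv\geq0$ has rank at least two everywhere or $\Lv\equiv0$. Since $\Lv\geq0$, we can cover $X$ by finitely many small charts with CR frames on which
\begin{equation}\label{e:pos}
M^\phi+C_0\Lv\geq2c_0
\end{equation}
for some constants $c_0,C_0>0$.

\begin{defn}
A family $\psi=\psi_h\in C^\infty(X,\R)$, $0<h<1$, is \emph{$A$-admissible} if there are constants $C_j$ such that
\[|\nabla^j\psi|\leq C_jh^{-2j/5}\quad(j\geq1),\qquad M^\psi+C_1h^{-2/5}\Lv\geq-A.\]
\end{defn}

For such a family we consider, on $L^k$-valued forms,
\[\db_\psi=e^{-\psi}\db_be^{\psi},\qquad\cD=\db_\psi+\db_\psi^*.\]
Adjoints and norms always refer to the original metrics. By Friedrichs' lemma, smooth forms are dense in the domain of $\cD$. Let $\Box_\psi$ be the self-adjoint operator on $(0,1)$ forms associated with the quadratic form $\norm{\cD f}^2$.

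Fix metric connections on $L$ and on the bundles of forms, let $\Delta=\nabla^*\nabla$ on $L^k$-valued forms, and put $\norm u_j=\norm{(1+\Delta)^{j/2}u}$. For an integer $m\geq2$ set
\[P=(1+\Delta)^m,\qquad R=h^{-9/10}.\]
We first fix $A$ and $m$, then take $k$ large, and then take $h$ small, depending on $k$ and on the family. In this section $c$ and $C$ are independent of $k$, $h$ and $\psi$. The constants $C_k$ may depend on everything except $h$.

\subsection{The basic estimate}

\begin{lem}\label{l:basic}
There is a $c>0$ with the following property. If $k$ is large in terms of $A$, then there is a $C_k$ such that, with $\cK=C_k(1+R^{-2m}P)^{-1}$ and for all small $h$,
\[ck\norm f^2\leq\norm{\cD f}^2+(\cK f|f),\qquad f\in\Omega^{0,1}(X,L^k).\]
\end{lem}

\begin{proof}
Work first with $f$ supported in one chart, with coordinates in which $T=\partial/\partial t$. We may assume that $|\xi_t|>\frac9{10}|\xi|$ for all non-zero multiples $\xi$ of $\omega_0$. In the unitary trivialization $\db_\psi$ becomes $\db_b+(\db_b\Phi)\wedge$, where $\Phi=k\phi+\psi$. Write $Q_\Phi(f)=\norm{\cD f}^2$.

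Up to operators of order zero that do not depend on $\Phi$, the components of $\cD f$ are $Y_jf_l-Y_lf_j$, $j<l$, and $\sum Y_l^*f_l$. Integration by parts gives
\[\sum_{j<l}\norm{Y_jf_l-Y_lf_j}^2+\Big\Vert\sum_lY_l^*f_l\Big\Vert^2=\norm{Yf}^2+\sum_{j,l}([Y_j,Y_l^*]f_l|f_j),\]
where $\norm{Yf}^2=\sum\norm{Y_jf_l}^2$. The term $O(Y,Y^*,1)$ in \eqref{e:comm} contributes at most $C\norm f(\norm{Yf}+\norm f)$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{e:bochner}
2Q_\Phi(f)+C_\varepsilon\norm f^2\geq(1-\varepsilon)\norm{Yf}^2+\Re((M^\Phi+2\Lv D_t)f|f).
\end{equation}
By \eqref{e:pos} and admissibility, for $k\geq A/c_0$ and small $h$,
\begin{equation}\label{e:total}
M^\Phi+R\Lv\geq c_0k.
\end{equation}
If $\Lv\equiv0$, then \eqref{e:bochner}, \eqref{e:total} and a partition of unity prove the lemma. Assume now that the rank is at least two.

\emph{Microlocalization.} Choose real symbols $\chi_0,\chi_+,\chi_-$ of order zero in $\xi$ whose squares add up to $1$. We take $\chi_0$ compactly supported and $\chi_\pm$ supported in $|\xi|\geq2$, with $\xi_t\geq\frac12|\xi|$ on the support of $\chi_+$ and $\xi_t\leq\frac34|\xi|$ on that of $\chi_-$. Put $f_\bullet=\theta\chi_\bullet(D/R)f$, where $\theta$ is a fixed cut-off equal to $1$ near the support of $f$.

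The symbols $\chi_\bullet(\xi/R)$ are bounded in $S^0_{1,0}$, so they have bounded commutators with a fixed first order operator. By Schur's lemma, their commutator with a function $b$ has norm at most $CR^{-1}\sup|\nabla b|$. For the coefficients of $\db_b\Phi$ this is at most $C_kh^{9/10-4/5}$, which tends to $0$. Therefore, for small $h$,
\begin{equation}\label{e:micro}
\norm f^2\leq C\sum\norm{f_\bullet}^2,\qquad Q_\Phi(f_\pm)\leq C(Q_\Phi(f)+\norm f^2).
\end{equation}

\emph{Positive frequencies.} Let $\mathcal A$ be a smooth, compactly supported, positive semi-definite matrix. The sharp G\aa rding inequality for systems~\cite{LN}, in the variable $t$, gives $\Re(\mathcal AD_tu|u)\geq-C\norm u^2$ when $\hat u$ is supported in $\xi_t\geq1$. Apply it with $\mathcal A=\theta^2\Lv$ and $u=e^{-iRt/2}\chi_+(D/R)f$. This yields $\Re(\Lv(2D_t-R)f_+|f_+)\geq-C\norm f^2$. By \eqref{e:bochner} and \eqref{e:total},
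\[c_0k\norm{f_+}^2\leq2Q_\Phi(f_+)+C\norm f^2.\]

\emph{Negative frequencies and the elliptic region.} Take $\Phi=0$ for the moment. From \eqref{e:comm} with $j=l$ we get
\[\norm{Yf}^2\geq-2\Re((\tr\Lv)D_tf|f)-\varepsilon\norm{Yf}^2-C_\varepsilon\norm f^2.\]
Using this for the part $(1-3\varepsilon)\norm{Yf}^2$ of \eqref{e:bochner}, we find
\[2Q_0(f)+C\norm f^2\geq\varepsilon\norm{Yf}^2-2\Re(\mathcal BD_tf|f),\qquad\mathcal B=(1-3\varepsilon)\tr\Lv-\Lv.\]
Because the rank is at least two, $\mathcal B$ is positive definite for small $\varepsilon$. For any $B>0$ we have $\varepsilon\norm{Yf}^2\geq B\norm{Yf}^2_{H^{-1/2}}-C_B\norm f^2$. For large $B$, the first order symbol
\[B|\xi|^{-1}\sum|\langle\ol U_j,\xi\rangle|^2-2\xi_t\mathcal B\]
is positive definite on the cone $\xi_t\leq\frac45|\xi|$, since $\xi_t<0$ at the characteristic covectors of this cone. G\aa rding's inequality now gives $cR\norm{f_-}^2\leq Q_0(f_-)+C\norm f^2$.

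Returning to the weight $\Phi$, we have $Q_0(f_-)\leq2Q_\Phi(f_-)+C_kh^{-4/5}\norm{f_-}^2$. Since $Rh^{4/5}\to\infty$, it follows that for small $h$
\[k\norm{f_-}^2\leq Q_\Phi(f_-)+C\norm f^2.\]

\emph{Conclusion.} With \eqref{e:micro} we obtain
\[ck\norm f^2\leq Q_\Phi(f)+C\norm f^2+k\norm{\chi_0(D/R)f}^2.\]
For a general $f$, apply this to $\rho f$, where the functions $\rho^2$ form a partition of unity. The resulting errors are at most $C\norm f^2$ and are absorbed for large $k$. The operator $\rho\chi_0(D/R)$ is bounded, uniformly in $R$, from $L^2$ to the space with norm $((1+R^{-2m}P)u|u)^{1/2}$. By duality, $\norm{\chi_0(D/R)\rho f}^2\leq C_k((1+R^{-2m}P)^{-1}f|f)$, and the lemma follows.
\end{proof}

\subsection{Sobolev estimates}

By Lemma~\ref{l:basic}, $\cG=(\Box_\psi+\cK)^{-1}$ is bounded and self-adjoint.

\begin{lem}\label{l:sob}
There is a $k_1(A,m)$ such that for $k\geq k_1(A,m)$, small $h$ and $0<a\leq R^{-2m}$,
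\begin{align}
\norm{(1+aP)\cG g}+\norm{(1+aP)\db_\psi^*\cG g}&\leq C\norm{(1+aP)g},&&g\in H^{2m},\label{e:up}\\
\norm{(1+aP)^{-1}\cG g}&\leq C\norm{(1+aP)^{-1}g},&&g\in L^2.\label{e:down}
\end{align}
\end{lem}

\begin{proof}
We first claim that for small $h$
\begin{equation}\label{e:PD}
a\norm{[P,\cD](1+aP)^{-1}}\leq C_m,
\end{equation}
with $C_m$ depending only on $m$. The principal symbol of $P$ is scalar, and so is the part of its symbol of order $2m-1$ that depends on $k$. Hence $[P,\cD]$ has order $2m$, and its principal symbol depends neither on $k$ nor on $\psi$. For $i\geq1$, its coefficients of order $2m-i$ are bounded by $C_kh^{-2(i+1)/5}$. The elliptic estimate for $P$ thus gives
\[\norm{[P,\cD]u}\leq C_m\norm{Pu}+C_k\sum_{i=1}^{2m}h^{-2(i+1)/5}\norm u_{2m-i}.\]
Now $a\norm u_{2m-i}\leq R^{-i}\norm{(1+aP)u}$, and $R^{-i}h^{-2(i+1)/5}=h^{(5i-4)/10}\to0$. This proves \eqref{e:PD}.

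For $0<b<a$ let $W=(1+aP)(1+bP)^{-1}$. This is an invertible self-adjoint pseudodifferential operator of order zero. It preserves the domain of $\cD$ and commutes with $\cK$. We have $W\cD W^{-1}=\cD+B$ and $W^{-1}\cD W=\cD+B^*$, where
\[B=(a-b)(1+bP)^{-1}[P,\cD](1+aP)^{-1},\qquad\norm B\leq C_m.\]
Let $f=\cG g$ and $F=Wf$. Testing the equation for $f$ against $W^2f$ gives
\begin{align*}
\Re(Wg|F)&=\Re((\cD+B)F|(\cD+B^*)F)+(\cK F|F)\\
&\geq\tfrac12\norm{\cD F}^2+(\cK F|F)-3C_m^2\norm F^2\\
&\geq\tfrac14\norm{\cD F}^2+(\tfrac14ck-3C_m^2)\norm F^2.
\end{align*}
For large $k$ it follows that $\norm F+\norm{\cD F}\leq C\norm{Wg}$. Since $W\cD f=(\cD+B)F$, we get $\norm{Wf}+\norm{W\cD f}\leq C\norm{Wg}$. Letting $b\to0$ proves \eqref{e:up} by monotone convergence. Taking the adjoint of $(1+aP)\cG(1+aP)^{-1}$ gives \eqref{e:down}.
\end{proof}

Let $\Pi_k$ be the orthogonal projection onto the $L^2$ CR sections of $L^k$.

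\begin{lem}\label{l:closed}
Let $\sigma\geq4$ be even and $k\geq k_1(0,\sigma/2)$. If $u$ and $\db_bu$ lie in $H^\sigma$, then
\[\norm{u-\Pi_ku}_\sigma\leq C_k\norm{\db_bu}_\sigma.\]
\end{lem}

\begin{proof}
Take $\psi=0$ and $m=\sigma/2$, and fix a small $h$. The operator $\cK$ is compact, so $\Box_0$ has closed range by Lemma~\ref{l:basic}. Since $\db_bu\perp\ker\Box_0$, there is an $f$ with $\Box_0f=\db_bu$ and $\norm f\leq C_k\norm{\db_bu}$. Then $f=\cG(\db_bu+\cK f)$ and $\norm{\cK f}_\sigma\leq C_k\norm f$. By \eqref{e:up}, $f\in H^\sigma$ and $\norm{\db_b^*f}_\sigma\leq C_k\norm{\db_bu}_\sigma$. The form $\db_b(u-\db_b^*f)=\db_b^*\db_bf$ is both closed and coexact, so it vanishes. Thus $u-\Pi_ku=\db_b^*f$.
\end{proof}

\section{Kodaira embedding theorems on pseudoconvex CR manifolds}\label{s:emb}

\subsection{CR sections with prescribed jets}

\begin{lem}\label{l:weight}
There is an $A_0$ such that for every $p\in X$ one can find a smooth function $\varrho_p$, comparable to $\operatorname{dist}(\cdot,p)^2$, for which $\log(h^{4/5}+\varrho_p)$ is $A_0$-admissible.
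\end{lem}

\begin{proof}
Truncating formal CR coordinates at second order gives a map $\zeta$ with $|\zeta|\asymp\operatorname{dist}(\cdot,p)$, $|\db_b\zeta|\leq C|\zeta|^2$ and $|\nabla\db_b\zeta|\leq C|\zeta|$. Its Taylor coefficients solve linear equations whose data are bounded uniformly in $p$. So we may assume that these bounds, and bounds for the derivatives of $\zeta$, hold uniformly on a ball of fixed radius.

Let $\varrho_p=\theta|\zeta|^2+1-\theta$, where $\theta$ is a cut-off in this ball, equal to $1$ on the ball of half the radius. Outside the smaller ball, all derivatives of $\log(h^{4/5}+\varrho_p)$ are uniformly bounded. Inside it, apply \eqref{e:chain} to the plurisubharmonic function $F=\log(h^{4/5}+|\zeta|^2)$. Since $|\nabla^jF|\leq C_j(h^{2/5}+|\zeta|)^{-j}$, the error $E$ is uniformly bounded and the coefficient of $\Lv$ is $O(h^{-2/5})$.
\end{proof}

\begin{prop}\label{p:jets}
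For every $\ell\geq1$ there is a $k_0$ such that the following holds for $k\geq k_0$. Let $p\neq p'$, let $\zeta$ be formal CR coordinates and $s$ a CR frame at $p$, and let $\Lambda$ be a complex affine function on $\C^n$. Then $L^k$ has a CR section of class $C^\ell$ that vanishes at $p'$ and has the same $1$-jet at $p$ as $\Lambda(\zeta)s^k$.
\end{prop}

\begin{proof}
Choose an even $\sigma\geq\max(4,\ell+n)$, so that $H^\sigma\subset C^\ell$. Put $\kappa=8(n+2)$, and choose $m$ with
\begin{equation}\label{e:m}
m/10>\sigma+2\kappa/3+2.
\end{equation}
Let $k_0$ be the larger of $k_1(2\kappa A_0,m)$ and $k_1(0,\sigma/2)$, and fix $k\geq k_0$. From now on, constants may depend on everything except $h$. We use the $2\kappa A_0$-admissible family
\[\psi=\kappa\log(h^{4/5}+\varrho_p)+\kappa\log(h^{4/5}+\varrho_{p'}).\]
Note that $e^\psi$ is bounded in $C^\infty(X)$.

\emph{Step 1: an oscillating section.} Take $\chi\in C_0^\infty(\C^n)$ equal to $1$ near $0$, and put
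\[u_h=\chi(h^{-1/3}\zeta)\,e^{iw/h}(1-iw/h)\Lambda(\zeta)s^k.\]
For small $h$, this section has the required jet at $p$ and vanishes near $p'$. On its support, \eqref{e:normal} and $\Lv_p\geq0$ give $\Im w\geq-Ch$, so $e^{iw/h}$ is bounded there.

Let $g=e^{-\psi}\db_bu_h=e^{iw/h}\gamma_h$. The terms of $\gamma_h$ that contain $\db_b\zeta$ are $O(h^\infty)$ with all derivatives. The remaining term contains a derivative of $\chi$, and on its support $e^{-\psi}\leq Ch^{-2\kappa/3}$. Therefore
\[|\nabla^j\gamma_h|\leq C_j\Gamma h^{-2j/5},\qquad\Gamma:=h^{-2\kappa/3-1}.\]
It follows that
\begin{equation}\label{e:g}
\norm g_j\leq C\Gamma h^{-j}\quad(0\leq j\leq2m),\qquad\norm g_{-2m}\leq C\Gamma h^{2m}.
\end{equation}
For the second bound, pair $g$ with a test form and integrate by parts, using $e^{iw/h}=h(iTw)^{-1}Te^{iw/h}$. A derivative that falls on the test form gains $h$, and any other derivative gains at least $h^{3/5}$. In each term we stop when the test form has received $2m$ derivatives or the total gain has reached $h^{2m}$.

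\emph{Step 2: a weighted correction.} Put
\[f=\cG g,\qquad v=\db_\psi^*f,\qquad e=g-\db_\psi v=\db_\psi^*\db_\psi f+\cK f.\]
By \eqref{e:up} with $a=h^{2m}$ and by \eqref{e:g}, we have $f,v\in H^{2m}$ and
\begin{equation}\label{e:v}
\norm v_j\leq C\Gamma h^{-j}\quad(0\leq j\leq2m),\qquad\norm e_{2\sigma}\leq C\Gamma h^{-2\sigma-1}.
\end{equation}
Since $\db_\psi e=0$, the form $e$ is orthogonal to $\db_\psi^*\db_\psi f$. Hence $\norm e\leq\norm{\cK f}$. By \eqref{e:down} with $a=R^{-2m}$ and by \eqref{e:g},
\[\norm e\leq C\norm{(1+R^{-2m}P)^{-1}g}\leq CR^{2m}\norm g_{-2m}\leq C\Gamma h^{m/5}.\]
Interpolating with \eqref{e:v} gives $\norm e_\sigma\leq C\Gamma h^{m/10-\sigma-1/2}$, which tends to $0$ by \eqref{e:m}.

\emph{Step 3: an exact solution.} The section $\tilde u_h=u_h-e^\psi v$ satisfies $\db_b\tilde u_h=e^\psi e\to0$ in $H^\sigma$. By Lemma~\ref{l:closed}, $\Pi_k\tilde u_h$ is a CR section in $H^\sigma$, and $\tilde u_h-\Pi_k\tilde u_h\to0$ in $C^1$.

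At $p$ and $p'$, both $e^\psi$ and its differential are $O(h^{4\kappa/5})$. Since $H^{n+1}\subset C^1$, \eqref{e:v} shows that the $1$-jets of $e^\psi v$ at these points are bounded by
\[Ch^{4\kappa/5}\Gamma h^{-n-1}=Ch^{(n+2)/15}.\]
So the $1$-jet of $\Pi_k\tilde u_h$ at $p$ and its value at $p'$ converge to the prescribed data. The data realized by CR sections in $H^\sigma$ form a linear subspace of a finite dimensional space. This subspace is closed, so it contains the prescribed data.
\end{proof}

\subsection{The embeddings}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $k\geq k_0$. Taking $\Lambda=1,\zeta_1,\ldots,\zeta_n$ in Proposition~\ref{p:jets} gives $n+1$ CR sections that embed a neighbourhood of $p$. Finitely many such neighbourhoods cover $X$. The pairs of points that do not lie in a common one form a compact subset of $X\times X$ disjoint from the diagonal. By Proposition~\ref{p:jets}, each such pair is separated by two CR sections, and these also separate all nearby pairs. Hence finitely many CR sections define an injective immersion of $X$.
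\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:affine}]
If $X\subset\C^N$, the weight $|z|^2$ is positive by \eqref{e:chain}. Conversely, suppose that $L$ is trivial and positive. Then the space $\cO^\sigma$ of CR functions in $H^\sigma$ does not depend on $k$, and the preceding proof gives an embedding into $\C^N$ with components in $\cO^\sigma$, for large even $\sigma$.

We improve the regularity by Kohn's approximation argument. Let $u\in\cO^\sigma$. By Friedrichs' lemma there are smooth $u_j\to u$ in $H^\sigma$ with $\db_bu_j\to0$ in $H^\sigma$. If $k$ is so large that Lemma~\ref{l:closed} holds for both $\sigma$ and $\sigma+2$, then $\Pi_ku_j\in\cO^{\sigma+2}$ and $\Pi_ku_j\to u$ in $H^\sigma$. Thus $\cO^{\sigma+2}$ is dense in $\cO^\sigma$. Iterating with summable errors shows that smooth CR functions are dense in $\cO^\sigma$. Since embeddings form an open set in $C^1$, the corollary follows.
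\end{proof}

\begin{rem}\label{r:smooth}
Theorem~\ref{t:main} fails for $\ell=\infty$ in every signature $(r,0,n_0)$ with $n_0\geq1$. Let $G$ be the Fuchsian group of a compact Riemann surface $\mathbb D/G$. Let it act on $S^1$ through a non-trivial quasiconformal deformation, and let $L$ be the pull-back of a positive bundle on $\mathbb D/G$. Adachi~\cite{Ad} proved that the smooth CR sections of no power of $L$ embed $(\mathbb D\times S^1)/G$.

The action on $S^1$ lifts to $SU(1,1)\subset U(r+1,1)$, so it extends to a CR action on $S^{2r+1}$. The manifold $(\mathbb D\times S^{2r+1})/G$ has signature $(r,0,1)$ and contains Adachi's example. The pull-back bundle is positive on it, because its curvature is positive on the null space of the Levi form. It remains to take the product with $\CP^{n_0-1}$.
\end{rem}

\section{CR manifolds for which the embedding theorem fails}\label{s:counter}

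We use three classical extension theorems.
\begin{itemize}
\item[(E1)] (Lewy; see~\cite{CS}.) A continuous CR function on a real hypersurface extends locally holomorphically to one side if the Levi form is non-zero, and to both sides if it is indefinite. A strongly pseudoconvex boundary gives extension to the inside.
\item[(E2)] (Levi; see~\cite{Siu}.) If $\partial\db\rho$ is positive on a complex tangent direction of a smooth level set $\{\rho=c\}$, then meromorphic functions on $\{\rho>c\}$ extend locally across it. Meromorphic functions also extend across analytic sets of codimension at least two.
\item[(E3)] (Hartogs; see~\cite{KS}.) If $K$ is compact in a Stein surface $S$ and $S\setminus K$ is connected, then meromorphic functions on $S\setminus K$ extend to $S$.
\end{itemize}

\subsection{Line bundles near the diagonal}

Let $a\geq1$. On $\CP^a\times\CP^a$ put
\[\delta([x],[y])=1-\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2},\qquad B_\varepsilon=\{\delta<\varepsilon^2\},\]
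where $\langle\cdot,\cdot\rangle$ is the Hermitian product. For real $\alpha,\beta$ with $\alpha+\beta\in\Z$, we define a holomorphic line bundle $\cO(\alpha,\beta)$ on $B_1$. Its local sections are the holomorphic functions $F$ on the cone $\{\Re\langle x,y\rangle>0\}$ such that
\[F(\lambda x,\lambda'y)=(\lambda/\lambda')^\alpha(\lambda')^{\alpha+\beta}F(x,y)\]
whenever both pairs lie in the cone. We use the principal branch. This is consistent, because
\[\arg(\lambda/\lambda')=\arg\langle\lambda x,\lambda'y\rangle-\arg\langle x,y\rangle\in(-\pi,\pi).\]
Near a point of the diagonal, a frame is $(l(x)/l(y))^\alpha l(y)^{\alpha+\beta}$, where $l$ is a linear form that does not vanish there. Bidegrees add under tensor products. The metric $|F|^2|x|^{-2\alpha}|y|^{-2\beta}$ is $U(a+1)$-invariant, and it has positive curvature if $\alpha,\beta>0$.

\begin{lem}\label{l:nosec}
If $\alpha\notin\Z$, then $\cO(\alpha,\beta)$ has no non-zero meromorphic section on any $B_\varepsilon$.
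\end{lem}

\begin{proof}
Suppose that $F$ is such a section. Choose $[x]\neq[y]$ at which $F$ is holomorphic and non-zero, and restrict to the square of the line through them. So we may assume $a=1$. The form
\[\vartheta=\frac{dF}F-\alpha\frac{dx_0}{x_0}-\beta\frac{dy_0}{y_0}\]
descends to a closed meromorphic $1$-form on $B_\varepsilon$. The complement of the diagonal is an affine quadric, so by (E3) $\vartheta$ extends to $\CP^1\times\CP^1$.

The residue of a closed form is constant along an irreducible curve, and every curve meets the diagonal. Using the frames above, we see that the residues are integers, except along $\{x_0=0\}$ and $\{y_0=0\}$, where they lie in $-\alpha+\Z$ and $-\beta+\Z$. The residue theorem on a generic line $\CP^1\times\{[y]\}$ now gives $\alpha\in\Z$.
\end{proof}

\subsection{Indefinite Levi forms}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
By symmetry we may assume $n_-=a$ and $n_+=a+r-1$, with $r\geq1$. Fix $\alpha\in(0,1]$. Let $\pi:E\to B_1$ be the total space of $\cO(\alpha,1-\alpha)^{\oplus r}$, with fibre variable $t$. For small $\varepsilon$ put
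\[\rho=\delta+|t|^2,\qquad\Omega=\{\rho<\varepsilon^2\},\qquad X=\{\rho=\varepsilon^2\}.\]
Then $X$ is a real analytic $S^{2(a+r)-1}$-bundle over $\CP^a$, so it is simply connected.

\emph{The Levi form.} Use coordinates $x=(1,z)$, $y=(1,z+v)$ and $t\in\C^r$. By $U(a+1)$-invariance it is enough to consider $z=0$. As $\varepsilon\to0$, the function $\varepsilon^{-2}\rho(z,\varepsilon v,\varepsilon t)$ converges locally in $C^2$ to
\[\frac{|v|^2+|z\wedge v|^2}{(1+|z|^2)^2}+\frac{|t|^2}{1+|z|^2}=(|v|^2+|t|^2)(1-|z|^2)-|\langle z,v\rangle|^2+O(|z|^4),\]
where the norms are Euclidean. At $z=0$, $|v|^2+|t|^2=1$, the Levi form of this function is block diagonal. It is negative definite in the $a$ variables $z$ and positive definite in the other $a+r-1$ complex tangent directions. So all small level sets of $\rho$ have the required signature.

\emph{Extension.} By (E1), a continuous CR section of a holomorphic line bundle on $E$, or a continuous CR map $X\to\CP^N$, extends holomorphically to a neighbourhood of $X$. By (E2) we can continue meromorphic sections inward through the level sets of $\rho$, and then across $\{\rho=0\}$, which has codimension $a+r\geq2$. So sections, and ratios of coordinates of such maps, extend meromorphically to $\Omega$.

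\emph{The line bundle.} Choose $\gamma\in(0,1)$ outside $\mathbb Q+\mathbb Q\alpha$, and let $L=\pi^*\cO(\gamma,1-\gamma)$, with the pull-back metric multiplied by $e^{-|t|^2}$. Its curvature is positive definite along $t=0$, and hence near $\ol\Omega$ if $\varepsilon$ is small. By \eqref{e:chain}, $L|_X$ is positive.

A CR section of $L^k$ extends to $\Omega$. The extension is holomorphic, since (E2) holds equally for holomorphic functions. Its Taylor coefficients of degree $j$ in $t$ are sections over $B_\varepsilon$ of a bundle whose first degree is $k\gamma-j\alpha\notin\Z$. They all vanish by Lemma~\ref{l:nosec}.

\emph{Embeddability.} If $\alpha=1$, then $E$ is an open subset of a projective manifold, and $X$ is projective.

Let $\alpha$ be irrational. Since $X$ contains the corresponding manifold with $r=1$, we may assume $r=1$. Let $F\neq0$ be meromorphic on $\Omega$, of order $j$ along $t=0$. Its leading coefficient is a non-zero meromorphic section of $\cO(-j\alpha,-j(1-\alpha))$ on $B_\varepsilon$. So $j=0$ by Lemma~\ref{l:nosec}. Applying this to $F-\pi^*(F|_{t=0})$ shows that this difference is zero, that is, $F$ does not depend on $t$. Consequently every continuous CR map $X\to\CP^N$ is invariant under $t\mapsto e^{i\theta}t$, and it is not injective.
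\end{proof}

\subsection{Rank one and the proof of Theorem~\ref{t:class}}

We include a short proof of the following fact about Rossi's example (cf.~\cite{Sa}), in the regularity that we need. Let $S=\{z\in\C^3;\ \sum z_j^2=1,\ |z|^2<2\}$. This is a simply connected Stein surface with strongly pseudoconvex boundary $\R\mathbb P^3$. Let $X$ be the connected double cover of $\partial S$, with deck transformation $\iota$. Every line bundle on $X$ is positive.

\begin{lem}\label{l:rossi}
Every continuous CR map $X\to\CP^N$ is $\iota$-invariant.
\end{lem}

\begin{proof}
By (E1), the map extends to the connected double cover of an inner collar of $\partial S$. Let $F$ be a ratio of two of its coordinates, and suppose that $F-F\circ\iota\not\equiv0$. The function $(F-F\circ\iota)^2$ descends to the collar, and by (E3) it extends to $S$. Every irreducible curve in $S$ meets the collar, so the divisor of the extension is even. As $S$ is simply connected, the extension has a meromorphic square root on $S$. Hence $F-F\circ\iota$ is $\iota$-invariant. It is also anti-invariant, which is a contradiction.
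\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Clearly (1) implies (2). If (3) holds, then after a change of sign of $\omega_0$ we are in the situation of Sections~\ref{s:est} and~\ref{s:emb}, and (1) follows. If (3) fails, take the non-embeddable manifold of Theorem~\ref{t:counter} or that of Lemma~\ref{l:rossi}. Its product with $\CP^{n_0}$ has the given signature and carries the positive bundle $L\boxtimes\cO(1)$, but it has no injective continuous CR map into projective space.
\end{proof}

\section{Szeg\H{o} kernel asymptotics for lower energy forms}\label{s:asym}

We return to the setting of Theorem~\ref{t:asym} and write $\Box$ for $\Box_{b,k}$. Norms of operators are $L^2$ norms. A \emph{cut-off in $W$}, for an open set $W\subset T^*D$, is a semi-classical pseudodifferential operator of order zero with compactly supported kernel and with microsupport compact in $W$.

\begin{lem}\label{l:vanish}
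If $r\neq\nu$ and $\chi$ is a cut-off in $V$, then $\norm{\chi\Pi^{(r)}_{k,\leq ck}}=O(k^{-\infty})$.
\end{lem}

\begin{proof}
Fix $c<\mu'<\mu$. We claim that each point of $V$ has a neighbourhood $W$ such that, for all cut-offs $\chi$ in $W$ and all $(0,r)$ forms $u$,
\begin{equation}\label{e:coerc}
(\Box\chi u|\chi u)\geq\mu'k\norm{\chi u}^2-O(k^{-\infty})\norm u^2.
\end{equation}
Off $\Sigma$ this follows from the ellipticity of $k^{-2}\Box$.

At a point of $\Sigma$, choose the frame $U_j$ so that $M^\phi_x-2\tau\Lv_x$ is diagonal, with eigenvalues $\lambda_j$. Let $e_j$ be the frame dual to $\ol U_j$, and take $\Phi=k\phi$. By~\cite[Proposition 4.1]{H},
\[\Box=\sum Y_j^*Y_j+\sum e_j^\wedge e_l^{\wedge,*}[Y_j,Y_l^*]+O(Y,Y^*,1).\]
By \eqref{e:comm}, the principal symbol of $k^{-1}[Y_j,Y_l^*]$ at our point is $\lambda_j\delta_{jl}$. Given $\varepsilon>0$, we choose $W$ so that the symbol differs from this value by less than $\varepsilon$ on $W$. We absorb the last term into $\varepsilon\sum Y_j^*Y_j+C_\varepsilon$, and use $Y_j^*Y_j\geq-[Y_j,Y_j^*]$ when $\lambda_j<0$. On the component $e_J$ this leaves the lower bound
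\[k\Big(\sum_{\lambda_j<0}|\lambda_j|+\sum_{j\in J}\lambda_j-C\varepsilon\Big)-C_\varepsilon.\]
Since $|J|\neq\nu$, the two sums add up to at least $\mu$. This proves \eqref{e:coerc}.

Write $\Pi=\Pi^{(r)}_{k,\leq ck}$. Let $\chi$ be a scalar self-adjoint cut-off in $W$, and let $\chi_1$ be another one, microlocally equal to $1$ near the microsupport of $\chi$. We use the localization formula
\[(\Box\chi u|\chi u)=\Re(\chi\Box u|\chi u)-\tfrac12([\chi,[\chi,\Box]]u|u).\]
The double commutator has order zero, so the last term is at most $C\norm{\chi_1u}^2+O(k^{-\infty})\norm u^2$ in modulus. If $u=\Pi u$ and $\norm u=1$, then $\norm{\chi\Box u}\leq ck\norm{\chi\Pi}$. Taking the supremum over such $u$ in \eqref{e:coerc}, we get
\[(\mu'-c)k\norm{\chi\Pi}^2\leq C\norm{\chi_1\Pi}^2+O(k^{-\infty}).\]
Iterating along nested cut-offs gives $\norm{\chi\Pi}=O(k^{-\infty})$. A microlocal partition of unity completes the proof.
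\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asym}]
Every derivative of the kernels in the statement is bounded by a power of $k$, uniformly in $\lambda$. By interpolation it is enough to prove the assertion in operator norm. If $q\neq\nu$, it follows from Lemma~\ref{l:vanish}.

Let $q=\nu$. The operators $\db_b$ and $\db_b^*$ intertwine the spectral projections. With $\Pi^{(r)}=\Pi^{(r)}_{k,\leq ck}$ we therefore have
\[I_k\Box\Pi^{(q)}=(I_k\db_b\Pi^{(q-1)})\db_b^*\Pi^{(q)}+(I_k\db_b^*\Pi^{(q+1)})\db_b\Pi^{(q)}.\]
This is $O(k^{-\infty})$ by Lemma~\ref{l:vanish}, since $k^{-1}I_k\db_b$ and $k^{-1}I_k\db_b^*$ are cut-offs in $V$. Fix $N\geq N_0$ and put $\Pi_N=\Pi^{(q)}_{k,\leq k^{-N}}$. By the spectral theorem,
\begin{equation}\label{e:window}
\norm{I_k(\Pi^{(q)}_{k,\leq\lambda}-\Pi_N)}\leq k^N\norm{I_k\Box\Pi^{(q)}}=O(k^{-\infty}).
\end{equation}

We now quote the local Hodge decomposition~\cite[Theorems 6.5--6.7]{H}, which does not use $Y(q)$. For $D_0\Subset D$, it provides properly supported operators $S_k$ and $N_k$, which preserve smoothness and are locally bounded on $L^2$ uniformly in $k$, such that modulo $O(k^{-\infty})$ on $D_0$
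\[S_k+\Box N_k\equiv I_k^*,\qquad\Box S_k\equiv0,\qquad(I_kS_k)(x,y)\equiv\int e^{ik\varphi}g\,d\tau.\]
These operators come from pseudodifferential operators on $D\times\R$, so their kernels may be cut off to any fixed neighbourhood of the diagonal.

Choose $D_0$ and $\theta\in C_0^\infty(D_0)$ so that $\theta=1$ near both projections of the support of the kernel of $I_k$. By the spectral theorem, $\Pi_N\Box N_k\theta=O(k^{-N})$ and $(1-\Pi_N)S_k\theta=O(k^{-\infty})$. Hence $\Pi_NI_k^*=S_k\theta+O(k^{-N})$. Together with \eqref{e:window}, this gives
\[I_k\Pi^{(q)}_{k,\leq\lambda}I_k^*=I_kS_k+O(k^{-N}).\]
Since $N$ is arbitrary, the theorem is proved.
\end{proof}

\end{document}
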